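\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathbf{T}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\sh}{sh}

\title{The Universal Pregaussian Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a uniformly bounded class of measurable functions on a standard
measurable space, and let $\lambda$ be a probability measure. We prove that
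the following are equivalent:
\begin{enumerate}
\item $\F$ is $\mu$-pregaussian for every probability measure $\mu\ll\lambda$.
\item A single sequence of density estimators satisfies the central limit
theorem in $\ell^\infty(\F)$, with Brownian bridge limit, under every
probability measure $\mu\ll\lambda$.
\end{enumerate}
Nothing is assumed about the unknown density. The estimators cannot be
replaced by the empirical measure, and the dominating measure cannot be
dispensed with. In fact, being a universal Donsker class, admitting estimators
that satisfy the central limit theorem under every probability measure, and
being pregaussian for every probability measure are three distinct properties.
\end{abstract}

\section{Main results}
\label{sec:intro}

Let $(X,\X)$ be a standard measurable space and $\F$ a uniformly bounded class
of measurable functions on it. We observe an i.i.d.\ sequence $X_1,X_2,\ldots$
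with unknown law $\mu$ and wish to estimate all the means $\mu(f)$, $f\in\F$,
at once. Write
$$
  \mu_n=\frac1n\sum_{i=1}^n\delta_{X_i},\qquad
  \G_n=\sqrt n\,(\mu_n-\mu),\qquad
  \|z\|_\F=\sup_{f\in\F}|z(f)|.
$$

At the level of the law of large numbers, this problem was settled by van Handel
\cite{vH13}. For a separable class, $\|\mu_n-\mu\|_\F\to0$ a.s.\ for every $\mu$
if and only if $\F$ is totally bounded in $L^1(\mu)$ for every $\mu$. For one
fixed $\mu$, total boundedness is far from sufficient. It becomes sufficient
when it is imposed for all $\mu$. This paper asks whether the same happens for
the central limit theorem. The geometric condition is now the existence of the
limiting Gaussian process.

\begin{defn}
\label{defn:clt}
The \emph{Brownian bridge} $G_\mu$ is the centered Gaussian process with
covariance $\mu(fg)-\mu(f)\mu(g)$. The class $\F$ is \emph{$\mu$-pregaussian}
if $G_\mu$ has a version that is a tight Borel random element of
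$\ell^\infty(\F)$.

An \emph{estimator} is a map $\theta_n:X^n\to\ell^\infty(\F)$ with measurable
coordinates. A sequence of estimators \emph{satisfies the central limit theorem
under $\mu$} if $\F$ is $\mu$-pregaussian and
$$
  \sqrt n\,\{\theta_n(X_1,\ldots,X_n)-\mu\}\longrightarrow G_\mu
  \quad\text{weakly in }\ell^\infty(\F)
$$
in the sense of \cite[section 1.3]{VW96}. The class is \emph{$\mu$-Donsker} if
this holds for $\theta_n=\mu_n$.
\end{defn}

For a finite measure $\rho$, let $W_\rho$ be the centered Gaussian process with
covariance $\rho(fg)$. The \emph{Gaussian width} of $\F$ is
$$
  w(\F,\rho)=\sup\Big\{\E\max_{f\in\F'}|W_\rho(f)|:
  \F'\subseteq\F\text{ finite}\Big\}.
$$
Our main result is the following. In its statement, $\mu$ ranges over
probability measures.

\begin{thm}
\label{thm:main}
Let $\F$ be a uniformly bounded class of measurable functions on a standard
measurable space, and let $\lambda$ be a probability measure. The following are
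equivalent:
\begin{enumerate}
\item $\F$ is $\mu$-pregaussian for every $\mu\ll\lambda$.
\item $\F$ is $\lambda$-pregaussian and $\sup_{\mu\ll\lambda}w(\F,\mu)<\infty$.
\item There is a sequence of estimators that satisfies the central limit theorem
under every $\mu\ll\lambda$.
\item There is a sequence of estimators $\hat\mu_n$, whose values are
probability measures with a density with respect to $\lambda$, such that under
every $\mu\ll\lambda$ the central limit theorem holds and
$\sqrt n\,(\hat\mu_n-\mu_n)(f)\to0$ in probability for each $f\in\F$.
\end{enumerate}
\end{thm}

The substance of the theorem is $2\Rightarrow4$. The estimators depend only on
$\F$ and $\lambda$. The density $d\mu/d\lambda$ is an arbitrary element of
$L^1(\lambda)$, the space carries no smooth structure, and $\F$ need not be
separable. As every $\sigma$-finite measure is equivalent to a probability
measure, the result covers, for example, the family of all laws on
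$\mathbb{R}^d$ with a Lebesgue density.

Theorem \ref{thm:main} determines when efficient estimation is possible in this
nonparametric model. By the convolution theorem \cite[Theorem 3.11.2]{VW96}, a
regular sequence of estimators with a tight limit can exist only if $\F$ is
pregaussian, and $G_\mu$ is then the best possible limit. The estimators in
condition 4 attain this limit, and they are asymptotically linear with the
efficient influence function. Thus the necessary condition supplied by the
convolution theorem is also sufficient.

Call $\F$ \emph{universally pregaussian}, or \emph{universal Donsker}, if the
corresponding property holds for every probability measure on $(X,\X)$. By
Theorem \ref{thm:main}, a universally pregaussian class can be estimated
efficiently in every dominated model. In view of \cite{vH13}, one might expect
more: that one sequence of estimators serves for all probability measures, and
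even that the empirical measure will do. Our second result shows that neither
is true.

\begin{thm}
\label{thm:universal}
Consider the following properties of a uniformly bounded class $\F$:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $\F$ is a universal Donsker class.
\item Some sequence of estimators satisfies the central limit theorem under
every $\mu$.
\item $\F$ is universally pregaussian.
\end{enumerate}
Then $a\Rightarrow b\Rightarrow c$, and neither implication can be reversed.
Both counterexamples can be taken to be sequences of continuous functions on the
Cantor space that converge uniformly to zero.
\end{thm}

By the Borel isomorphism theorem, counterexamples exist on every uncountable
standard space. They are relatively compact in the uniform norm, so they satisfy
all the equivalent conditions of \cite[Theorem 1.3]{vH13}. The failure of
$b\Rightarrow a$ means that even when nothing whatever is known about $\mu$, the
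empirical measure may fail to satisfy a central limit theorem that another
estimator satisfies under every law.

Theorem \ref{thm:universal} should be compared with three classical results in
which a Gaussian condition does govern the empirical measure (in each case, under
suitable measurability assumptions). For classes of sets, both $a$ and $c$ are
equivalent to the Vapnik-Chervonenkis property \cite{DD80,Dud99}. The sequence
$\|\G_n\|_\F$ is bounded in probability for every $\mu$ precisely when
$\sup_\mu w(\F,\mu)<\infty$, which is a type 2 condition; see Pisier
\cite{Pis84} for sets and Zinn \cite{Zin90} for functions. Finally, Gin\'e and
Zinn \cite{GZ91} proved that $\F$ is Donsker uniformly in $\mu$ if and only if
it is pregaussian uniformly in $\mu$. The universal Donsker property, studied by
Dudley \cite{Dud87}, lies between the last two. We have not found the question
whether it follows from $c$ answered in the literature.

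It is well known that a class may be pregaussian but not Donsker for a given
measure; see \cite{Tal87} for the nature of the gap and \cite{Nic06} for
examples among Besov balls. Two ways of modifying the empirical measure have
been developed to overcome this. Radulovi\'c and Wegkamp \cite{RW00} and Gin\'e
and Nickl \cite{GN08} obtain central limit theorems for smoothed empirical
measures on certain pregaussian classes, under regularity assumptions on the
density that control the bias. Mendelson and Zinn \cite{MZ06}, whose work is the
closest to ours, treat an arbitrary pregaussian class by truncating the
increments of a chaining decomposition. Their modification is built from the
geometry of $L^2(\mu)$, and so depends on the unknown law. Related nonasymptotic
bounds, which assume access to a metric equivalent to that of $L^2(\mu)$, are due
to Bartl and Mendelson \cite{BM25}. The point of Theorem \ref{thm:main} is that
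no such information is needed.

The proof starts from a standard device \cite{Oss87,Tal14}: a chain built for
$\lambda$ is stopped at its first large increment. This splits each $f\in\F$
into a part that is handled by Bernstein's inequality and a remainder whose mean
under $\lambda$ is $o(n^{-1/2})$. If the density of $\mu$ were bounded, the
remainder could simply be discarded. For a general density this introduces a bias
that is too large. The new observation, Proposition \ref{prop:peaks}, is that
under a type 2 condition the remainder can disturb the central limit theorem only
through its values of order $n^{-1/2}$. We discard those values and keep all the
larger ones. This costs a bias of at most $Mn^{-1/2}$ times the probability that
the density is large, where $Mn^{-1/2}$ is the cutoff. The parameter $M$ is then
chosen from the data by Lepski's method \cite{Lep90}. The counting argument
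behind Proposition \ref{prop:peaks} uses an idea of Alon, Hanneke, Holzman and
Moran \cite{AHHM21}.

We do not obtain a probability-free characterization of universal Donsker
classes, comparable to the Boolean independence criterion of \cite{vH13}. Our
first example suggests that such a criterion would have to be of a different
kind. A class that contains a Boolean $\sigma$-independent sequence still does so
after restriction to a suitable null set of any given probability measure: the
even-numbered functions define uncountably many disjoint sets, on each of which
the odd-numbered ones remain $\sigma$-independent. In contrast, the class of
section \ref{sec:first} is not Donsker for the uniform measure, but its
restriction to every null set of that measure is universal Donsker.

Theorems \ref{thm:main} and \ref{thm:universal} are proved in sections
\ref{sec:main} and \ref{sec:universal}. Appendix \ref{app:pairs} contains the
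deviation inequality used in Proposition \ref{prop:peaks}. Throughout, $C$
denotes a universal constant whose value may change from line to line.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We may assume that $|f|\le1$ for all $f\in\F$. Since $W_{\rho+\rho'}$ is
distributed as the sum of independent copies of $W_\rho$ and $W_{\rho'}$, we have
\begin{equation}
\label{eq:width}
  w(\F,\rho)\le w(\F,\rho+\rho')\le w(\F,\rho)+w(\F,\rho'),\qquad
  w(\F,c\rho)=\sqrt c\,w(\F,\rho).
\end{equation}
If $\F$ is $\mu$-pregaussian, then $\F$ is totally bounded for the standard
deviation pseudometric and $G_\mu$ has uniformly continuous paths
\cite[Example 1.5.10]{VW96}. We can write $W_\mu(f)=G_\mu(f)+Z\mu(f)$ with an
independent standard Gaussian variable $Z$. As $\mu(f)$ is bounded, it follows
that $\F$ is totally bounded in $L^2(\mu)$, that $w(\F,\mu)<\infty$, and that
\begin{equation}
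\label{eq:modulus}
  \lim_{\delta\to0}w\big(\{f-g:f,g\in\F,\ \|f-g\|_{L^2(\mu)}\le\delta\},\mu\big)=0.
\end{equation}

\subsection{$4\Rightarrow3\Rightarrow1\Rightarrow2$}

The first two implications hold by definition. Assume condition 1, and suppose
there are probability measures $\nu_k\ll\lambda$ with $w(\F,\nu_k)\ge2^k$. Then
$\mu=\sum_{k\ge1}2^{-k}\nu_k$ satisfies $w(\F,\mu)\ge2^{k/2}$ for every $k$ by
\eqref{eq:width}. This is impossible, as $\F$ is $\mu$-pregaussian.

\subsection{Two consequences of condition 2}

For the rest of section \ref{sec:main} we assume condition 2. We also assume that
$\F$ is countable; this restriction is removed at the end of section
\ref{sec:conclusion}. We write $\|\cdot\|_2$ for the norm of $L^2(\lambda)$.

\begin{lem}
\label{lem:type}
There exist $\tau\ge1$ and $X_0\in\X$ with $\lambda(X_0)=1$ such that
\begin{equation}
\label{eq:type}
  \E\sup_{f\in\F}\Big|\sum_{i=1}^v\varepsilon_if(x_i)\Big|\le\tau\sqrt v
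  \qquad\text{for all }v\ge1\text{ and }x_1,\ldots,x_v\in X_0,
\end{equation}
where the $\varepsilon_i$ are independent random signs. Consequently, for
$\mu\ll\lambda$ and $B\in\X$,
\begin{equation}
\label{eq:small}
  \E\sup_{f\in\F}|\G_n(f\one_B)|\le2\tau\sqrt{\mu(B)}.
\end{equation}
\end{lem}

\begin{proof}
Map $X$ to the compact metrizable space $[-1,1]^\F$ by
$x\mapsto(f(x))_{f\in\F}$, and let $X_0$ be the preimage of the support of the
image of $\lambda$. Fix $x_1,\ldots,x_v\in X_0$ and a finite $\F'\subseteq\F$. For
$\delta>0$ the sets
$$
  U_i=\{x:|f(x)-f(x_i)|<\delta\text{ for all }f\in\F'\}
$$
have positive $\lambda$-measure. The measure
$\frac1v\sum_i\lambda(\,\cdot\,|U_i)$ is absolutely continuous, and as
$\delta\to0$ the covariance of its Gaussian process on $\F'$ tends to that of
$\frac1v\sum_i\delta_{x_i}$. Thus
$w(\F,\frac1v\sum_i\delta_{x_i})\le\sup_{\mu\ll\lambda}w(\F,\mu)$. Rademacher
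averages are at most $\sqrt{\pi/2}$ times the corresponding Gaussian averages,
which gives \eqref{eq:type}. By symmetrization and \eqref{eq:type}, the left side
of \eqref{eq:small} is at most $2\tau\,\E\sqrt{\mu_n(B)}\le2\tau\sqrt{\mu(B)}$.
\end{proof}

We use Talagrand's majorizing measure theorem \cite[Theorem 2.4.1]{Tal14} in the
following form. Every countable $\mathcal H\subseteq L^2(\lambda)$ of finite width
has subsets $\mathcal H_s$, $s\ge0$, with $\card\mathcal H_s\le2^{2^s}$ and
$$
  \sup_{h\in\mathcal H}\sum_{s\ge0}2^{s/2}\min_{h'\in\mathcal H_s}\|h-h'\|_2
  \le C\,w(\mathcal H,\lambda).
$$
The next lemma is the well-known version of this theorem for continuous
processes. We include the short deduction.

\begin{lem}
\label{lem:chain}
There are maps $\pi_s:\F\to\F+\F-\F$, $s\ge0$, such that $\pi_s$ takes at most
$2^{2^s}$ values and
$$
  \gamma_\ell:=\sup_{f\in\F}\sum_{s\ge\ell}2^{s/2}\|f-\pi_sf\|_2
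  \xrightarrow{\ell\to\infty}0.
$$
\end{lem}

\begin{proof}
By total boundedness and \eqref{eq:modulus}, for each $k\ge1$ there is a map
$p_k:\F\to\F$ with finite range such that $\mathcal H^k=\{f-p_kf:f\in\F\}$ has
$w(\mathcal H^k,\lambda)\le2^{-k}$. Let $\mathcal H^k_s$ be the subsets provided by
the majorizing measure theorem. Choose $1\le s_1<s_2<\cdots$ such that $p_k$ takes
at most $2^{2^{s_k-1}}$ values. For $s_k\le s<s_{k+1}$, let $\pi_sf$ be $p_kf$ plus
a point of $\mathcal H^k_{s-1}$ nearest to $f-p_kf$. For $s<s_1$, let $\pi_s$ be
constant. The range $s_k\le s<s_{k+1}$ contributes at most $C2^{-k}$ to the sum.
\end{proof}

\subsection{A decomposition}

Fix the sample size $n\ge2$, and let
$$
  r=\lfloor\tfrac14\log_2n\rfloor,\qquad m=\lceil\log_2n\rceil.
$$
Note that $\gamma_r\to0$ as $n\to\infty$. For $f\in\F$, define
$$
  d_s(f)=\|\pi_{s+1}f-\pi_sf\|_2,\qquad a_s(f)=\sqrt n\,2^{-s/2}d_s(f).
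$$
Then $\sum_{s\ge\ell}2^{s/2}d_s(f)\le2\gamma_\ell$ for all $\ell$. Let
$\sigma(f,x)$ be the first $s\in\{r,\ldots,m-1\}$ for which
$|\pi_{s+1}f(x)-\pi_sf(x)|>a_s(f)$, and let $\sigma(f,x)=m$ if there is none. We
split $f=f^\flat+f^\sharp$, where
$$
  f^\flat(x)=(\pi_{\sigma(f,x)}f)(x).
$$
Since $|\pi_sf|\le3$, we have $|f^\sharp|\le4$. Moreover,
\begin{equation}
\label{eq:flat}
  f^\flat=\pi_rf+\sum_{s=r}^{m-1}u_s(f),\qquad
  u_s(f)=(\pi_{s+1}f-\pi_sf)\,\one_{\{\sigma(f,\cdot)>s\}}.
\end{equation}
Here $|u_s(f)|\le a_s(f)$ pointwise and $\|u_s(f)\|_2\le d_s(f)$. The function
$u_s(f)$ and the number $d_s(f)$ are determined by $\pi_rf,\ldots,\pi_{s+1}f$, so
there are at most $2^{2^{s+2}}$ possibilities for this pair.

\begin{lem}
\label{lem:mean}
For every $f\in\F$ we have $\sqrt n\,\lambda(|f^\sharp|)\le\gamma_r$.
\end{lem}

\begin{proof}
We have $\lambda(\sigma(f,\cdot)=s)\le2^s/n$. For $s<m$ this is Chebyshev's
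inequality (the set is null if $d_s(f)=0$), and for $s=m$ it is trivial. By
Cauchy-Schwarz,
$$
  \lambda(|f^\sharp|)=\sum_{s=r}^m\lambda\big(|f-\pi_sf|\one_{\{\sigma(f,\cdot)=s\}}\big)
  \le\frac1{\sqrt n}\sum_{s=r}^m2^{s/2}\|f-\pi_sf\|_2.\qedhere
$$
\end{proof}

In the next two results we fix $\mu\ll\lambda$ and $K\ge1$, and we set
\begin{equation}
\label{eq:A}
  A=X_0\cap\{d\mu/d\lambda\le K\}.
\end{equation}

\begin{lem}
\label{lem:flat}
Let $\ell\le r$. With probability at least
$1-2\sum_{s\ge\ell}(2/e)^{2^{s+2}}$,
$$
  \sup_{f\in\F}\big|\G_n\big((f^\flat-\pi_\ell f)\one_A\big)\big|
  \le14\sqrt K\,\gamma_\ell+24n^{-1/4}.
$$
\end{lem}

\begin{proof}
For $\ell\le s<r$, put $u_s(f)=\pi_{s+1}f-\pi_sf$. Then
$f^\flat-\pi_\ell f=\sum_{s=\ell}^{m-1}u_s(f)$. By Bernstein's inequality, a
function $u$ with $|u|\le a$ and $\|u\|_2\le d$ satisfies
$$
  \P\big[|\G_n(u\one_A)|>d\sqrt{2Kt}+at/\sqrt n\big]\le2e^{-t}.
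$$
Apply this to each $u_s(f)$ with $t=2^{s+2}$, taking $a=a_s(f)$ if $s\ge r$ and
$a=6$ if $s<r$. Outside an event of probability at most
$2\sum_{s\ge\ell}(2/e)^{2^{s+2}}$, we obtain for all $f$ and $s$
$$
  |\G_n(u_s(f)\one_A)|\le7\sqrt K\,2^{s/2}d_s(f)+24\cdot2^sn^{-1/2}\,\one_{s<r}.
$$
Now sum over $s$, using $2^r\le n^{1/4}$.
\end{proof}

\subsection{The peaks of the remainder}

We now come to the main estimate. In its conclusion the leading term does not
depend on $\mu$ or $K$. This is what will allow $M$ to be selected from the data.

\begin{prop}
\label{prop:peaks}
Let $M\ge8\tau$. There are numbers $\delta_n\to0$, depending on $K$, such that
with probability tending to one
$$
  \sup_{f\in\F}\sqrt n\,\mu_n\big((|f^\sharp|-Mn^{-1/2})_+\one_A\big)
  \le C\tau^2\,\frac{\log^2M}{M}+\delta_n.
$$
\end{prop}

\begin{proof}
Put $b_j=2^jMn^{-1/2}$. Throughout the proof, $j$ ranges over the integers
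$j\ge0$ with $b_j<4$. As $|f^\sharp|\le4$, we have
$(|f^\sharp|-b_0)_+\le\sum_jb_j\one_{\{|f^\sharp|>b_j\}}$. It therefore suffices
to bound
\begin{equation}
\label{eq:layers}
  \frac1{\sqrt n}\sum_jb_jN_j(f),\qquad
  N_j(f)=\card\{i\le n:X_i\in A,\ |f^\sharp(X_i)|>b_j\}.
\end{equation}

\smallskip\noindent\emph{Step 1: pairs of sets of small dimension.}
For $r\le s\le m$, let
$$
  \varphi_s(f)=\pi_rf+\sum_{t=r}^{s-1}u_t(f),\qquad
  \Phi_s=\{\varphi_s(f):f\in\F\}.
$$
Then $\card\Phi_s\le2^{2^{s+1}}$. Fix $\varphi\in\Phi_s$, a sign $\iota$ and an
index $j$, and consider the pairs of sets
$$
  P_f=A\cap\{\iota(f-\varphi)>3b_j/4\}\ \subseteq\
  Q_f=A\cap\{\iota(f-\varphi)>b_j/2\},\qquad f\in\F.
$$
Suppose that these pairs shatter $x_1,\ldots,x_v$ in the sense of Appendix
\ref{app:pairs}. Then the points belong to $A\subseteq X_0$, and for every choice
of signs $\varepsilon_i$ there is $f\in\F$ with
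$$
  \varepsilon_i\{\iota(f-\varphi)(x_i)-5b_j/8\}\ge b_j/8\qquad\text{for all }i.
$$
Sum over $i$ and average over the signs. The terms that do not involve $f$ have
mean zero, so \eqref{eq:type} gives $vb_j/8\le\tau\sqrt v$. The dimension of the
family of pairs is therefore at most
$$
  v_j:=\frac{64\tau^2}{b_j^2}=\frac{64\tau^2n}{4^jM^2}.
$$
Note that $1\le v_j\le n$ and $\log(2en/v_j)\le2\log(2^jM)$.

We apply Lemma \ref{lem:relative} with $t=2^{s+1}+j$ and take a union bound over
$\varphi$, $\iota$, $j$ and $s$. The total probability of failure is at most
$4\sum_{s\ge r}\sum_{j\ge0}(2/e)^{2^{s+1}}e^{-j}$, which tends to zero. Outside
this event, for all $f\in\F$, all $j$, all $r\le s\le m$ and all
$\varphi\in\Phi_s$,
\begin{multline}
\label{eq:count}
  \card\{i\le n:X_i\in A,\ |f-\varphi|(X_i)>3b_j/4\}\\
  \le8nK\,\lambda(|f-\varphi|>b_j/2)+C\{v_j\log^2(2^jM)+2^s+j\}.
\end{multline}

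\smallskip\noindent\emph{Step 2: choosing the level.}
Given $f$ and $j$, let $s(f,j)$ be the smallest $s\in\{r,\ldots,m\}$ such that
$\sum_{t=s}^{m-1}a_t(f)\le b_j/4$. By \eqref{eq:flat}, the function
$\varphi=\varphi_{s(f,j)}(f)$ satisfies $|f^\flat-\varphi|\le b_j/4$ pointwise.
Hence
$$
  \{|f^\sharp|>b_j\}\subseteq\{|f-\varphi|>3b_j/4\},\qquad
  \{|f-\varphi|>b_j/2\}\subseteq\{|f^\sharp|>b_j/4\},
$$
and \eqref{eq:count} yields
\begin{equation}
\label{eq:count2}
  N_j(f)\le8nK\,\lambda(|f^\sharp|>b_j/4)
  +C\{v_j\log^2(2^jM)+2^{s(f,j)}+j\}.
\end{equation}

\smallskip\noindent\emph{Step 3: summation.}
We insert the four terms of \eqref{eq:count2} into \eqref{eq:layers}. Since the
$b_j$ form a geometric sequence, $\sum_jb_j\one_{\{y>b_j/4\}}\le8y$ for $y\ge0$.
By Lemma \ref{lem:mean}, the first term contributes at most $64K\gamma_r$. The
second contributes a constant multiple of
$$
  \frac1{\sqrt n}\sum_jb_jv_j\log^2(2^jM)
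  =64\tau^2\sum_j\frac{\log^2(2^jM)}{2^jM}\le C\tau^2\frac{\log^2M}{M}.
$$
The fourth contributes at most $Cn^{-1/2}\log n$, as $\sum_jb_j\le8$ and
$j\le C\log n$.

It remains to treat the third term. If $s(f,j)=s>r$, then
$b_j<4\sum_{t=s-1}^{m-1}a_t(f)$ by minimality. The sum of all such $b_j$ is thus
at most $8\sum_{t=s-1}^{m-1}a_t(f)$. Therefore
\begin{align*}
  \frac1{\sqrt n}\sum_jb_j2^{s(f,j)}
  &\le\frac{8\cdot2^r}{\sqrt n}
   +\frac8{\sqrt n}\sum_{s=r+1}^m2^s\sum_{t=s-1}^{m-1}a_t(f)\\
  &\le8n^{-1/4}+32\sum_{t=r}^{m-1}2^{t/2}d_t(f)\le8n^{-1/4}+64\gamma_r.
\end{align*}
All these bounds are uniform in $f$, and all but the second tend to zero.
\end{proof}

Let $\psi_M(y)=\max\{-Mn^{-1/2},\min\{y,Mn^{-1/2}\}\}$, and define the estimator
$$
  \theta_n^M(f)=\mu_n\big(f-\psi_M(f^\sharp)\big).
$$
It does not depend on $\mu$. We write $\G_n\pi_\ell$ for the process
$f\mapsto\G_n(\pi_\ell f)$.

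\begin{cor}
\label{cor:fixed}
For every $\eta>0$ there is $M$, depending only on $\eta$ and $\tau$, such that
for every $\mu\ll\lambda$
$$
  \lim_{\ell\to\infty}\limsup_{n\to\infty}
  \P\big[\|\sqrt n(\theta_n^M-\mu)-\G_n\pi_\ell\|_\F>\eta\big]=0.
$$
\end{cor}

\begin{proof}
Choose $M\ge8\tau$ so that the leading term in Proposition \ref{prop:peaks} is at
most $\eta/4$. Fix $\mu$ and $K$, and define $A$ by \eqref{eq:A}. Then
\begin{align*}
  \sqrt n(\theta_n^M-\mu)(f)-\G_n(\pi_\ell f)
  ={}&\G_n\big((f^\flat-\pi_\ell f)\one_A\big)
   +\sqrt n\,\mu_n\big((f^\sharp-\psi_M(f^\sharp))\one_A\big)
   -\sqrt n\,\mu(f^\sharp\one_A)\\
  &+\G_n\big((f-\pi_\ell f)\one_{A^c}\big)
   -\sqrt n\,\mu_n\big(\psi_M(f^\sharp)\one_{A^c}\big).
\end{align*}
The three terms on the first line are controlled by Lemma \ref{lem:flat},
Proposition \ref{prop:peaks} and Lemma \ref{lem:mean}; the third is at most
$K\gamma_r$ in absolute value. The probability that their sum exceeds $\eta/2$ in
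absolute value for some $f$ therefore vanishes as $n\to\infty$ and then
$\ell\to\infty$.

Since $f-\pi_\ell f$ is a signed sum of four elements of $\F$, \eqref{eq:small}
shows that the supremum of the absolute value of the second line has expectation
at most $8\tau\sqrt{\mu(A^c)}+M\mu(A^c)$. This bound does not depend on $n$ or
$\ell$, and it tends to zero as $K\to\infty$. Markov's inequality completes the
proof.
\end{proof}

\subsection{$2\Rightarrow4$}
\label{sec:conclusion}

We first select $M$. Let $M_k$ be given by Corollary \ref{cor:fixed} for
$\eta=2^{-k}$. Let $\hat k$ be the largest $k\in\{1,\ldots,n\}$ such that
$$
  \sqrt n\,\|\theta_n^{M_i}-\theta_n^{M_k}\|_\F\le2^{1-i}
  \qquad\text{for all }1\le i\le k,
$$
and set $\theta_n=\theta_n^{M_{\hat k}}$. Fix $\mu\ll\lambda$ and $k\le n$, and
consider the event that
$$
  \|\sqrt n(\theta_n^{M_i}-\mu)-\G_n\pi_\ell\|_\F\le2^{-i}
  \qquad\text{for all }1\le i\le k.
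$$
On this event $\hat k\ge k$ by the triangle inequality, and therefore
$\sqrt n\,\|\theta_n-\theta_n^{M_k}\|_\F\le2^{1-k}$. As $k$ is arbitrary, Corollary
\ref{cor:fixed} implies that $Z_n=\sqrt n(\theta_n-\mu)$ satisfies
\begin{equation}
\label{eq:approx}
  \lim_{\ell\to\infty}\limsup_{n\to\infty}
  \P\big[\|Z_n-\G_n\pi_\ell\|_\F>\eta\big]=0\qquad\text{for every }\eta>0.
\end{equation}

For fixed $f$, the bounded functions $\pi_\ell f$ converge to $f$ in
$\lambda$-measure, hence in $L^2(\mu)$. Thus $\G_n(f-\pi_\ell f)\to0$ in mean
square as $\ell\to\infty$, uniformly in $n$. By \eqref{eq:approx},
$Z_n(f)-\G_n(f)\to0$ in probability, so the finite-dimensional distributions of
$Z_n$ converge to those of $G_\mu$. Moreover, $\G_n\pi_\ell$ is constant on each of
the finitely many level sets of $\pi_\ell$. Hence \eqref{eq:approx} also gives
asymptotic tightness. By \cite[Theorems 1.5.4 and 1.5.6]{VW96}, the sequence
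$\theta_n$ satisfies the central limit theorem under $\mu$.

We next replace $\theta_n$ by a probability measure. As $L^1(\lambda)$ is
separable, there is a sequence $(\nu_l)$ of probability measures $\nu_l\ll\lambda$
that is dense among all such measures in total variation. Let $\hat\mu_n$ be the
first $\nu_l$ for which
$$
  \|\nu_l-\theta_n\|_\F\le\inf_{l'}\|\nu_{l'}-\theta_n\|_\F+1/n.
$$
We claim that $\sqrt n\,\|\hat\mu_n-\theta_n\|_\F\to0$ in probability under every
$\mu\ll\lambda$. The support of a tight centered Gaussian law is the closure of
its Cameron-Martin space \cite[Theorem 3.6.1]{Bog98}. For $G_\mu$, this is the
closure of the set of maps $f\mapsto\mu(hf)$ with $h$ bounded and $\mu(h)=0$. Given
$\eta>0$, we can therefore find finitely many such functions $h_1,\ldots,h_L$ with
$$
  \liminf_{n\to\infty}\P\Big[\min_{i\le L}\|Z_n-\mu(h_i\,\cdot\,)\|_\F<\eta\Big]
  \ge\P\Big[\min_{i\le L}\|G_\mu-\mu(h_i\,\cdot\,)\|_\F<\eta\Big]\ge1-\eta.
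$$
For large $n$, each $(1+n^{-1/2}h_i)\mu$ is a probability measure with a density
with respect to $\lambda$. On the event on the left, one of them lies within
$\eta n^{-1/2}$ of $\theta_n$. This proves the claim, and with it condition 4 for
countable $\F$.

Finally, let $\F$ be arbitrary. As $\F$ is $\lambda$-pregaussian, it has a
countable subclass $\F_0$ that is dense in $L^2(\lambda)$. Construct $\hat\mu_n$
for $\F_0$. Let $\mathcal C\subseteq\ell^\infty(\F)$ be the closed subspace of
functions that are continuous for the $L^2(\lambda)$ pseudometric. Restriction to
$\F_0$ maps $\mathcal C$ isometrically onto a closed subspace of
$\ell^\infty(\F_0)$. Every finite measure with a density with respect to $\lambda$
defines an element of $\mathcal C$, so $\sqrt n(\hat\mu_n-\mu)$ takes countably
many values, all in $\mathcal C$. It therefore converges weakly in $\mathcal C$ to
a tight limit, which is a version of $G_\mu$ by continuity. For $f\in\F$ and
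$g\in\F_0$, both $\sqrt n(\hat\mu_n-\mu)(f-g)$ and $\G_n(f-g)$ converge in law to a
centered Gaussian variable of variance at most $\mu((f-g)^2)$. Letting $g\to f$, we
see that $\sqrt n(\hat\mu_n-\mu_n)(f)\to0$ in probability for every $f\in\F$. The
proof of Theorem \ref{thm:main} is complete.

\section{Proof of Theorem \ref{thm:universal}}
\label{sec:universal}

The implications $a\Rightarrow b\Rightarrow c$ hold by definition. We construct
the two counterexamples after some common preparation.

\subsection{Preliminaries}

In both examples, $X$ is a countable product of finite sets and
$\F=\bigcup_{j\ge1}\F_j$, where each $\F_j$ is finite and
$$
  |f|\le\kappa_j\quad\text{for }f\in\F_j,\qquad\qquad\sum_j\kappa_j^2<\infty.
$$

\begin{lem}
\label{lem:blocks}
Let $\F$ be of this form, let $\mu$ be a probability measure, let $\theta_n$ be
estimators, and put $Z_n=\sqrt n(\theta_n-\mu)$.
\begin{enumerate}
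\item If $w(\F_j,\mu)\to0$, then $\F$ is $\mu$-pregaussian.
\item If $\theta_n$ satisfies the central limit theorem under $\mu$ and
$n_j\to\infty$, then $\|Z_{n_j}\|_{\F_j}\to0$ in probability.
\item Suppose that for each $f$ we have $\theta_n(f)=\mu_n(f)$ for all large $n$,
and that changing one observation changes $\theta_n(f)$ by at most $4\kappa_j/n$
when $f\in\F_j$. If $\sup_n\E\|Z_n\|_{\F_j}\to0$ as $j\to\infty$, then $\theta_n$
satisfies the central limit theorem under $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
1. By the Gaussian Poincar\'e inequality, $\|W_\mu\|_{\F_j}$ has variance at most
$\kappa_j^2$. By Chebyshev's inequality and the Borel-Cantelli lemma, it tends to
zero a.s. Thus $G_\mu=W_\mu-\mu(\cdot)W_\mu(1)$ takes values in the separable space
$c_0(\F)$, and is tight.

2. A tight version of $G_\mu$ has uniformly continuous paths for the standard
deviation pseudometric. Since $\kappa_j\to0$, this forces
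$\sup_{j\ge J}\|G_\mu\|_{\F_j}\to0$ a.s.\ as $J\to\infty$. The claim follows by
applying the continuous mapping theorem to $\sup_{j\ge J}\|Z_n\|_{\F_j}$.

3. By the Efron-Stein inequality, $\|Z_n\|_{\F_j}$ has variance at most
$8\kappa_j^2$. By Chebyshev's inequality and a union bound,
$\sup_{j\ge J}\|Z_n\|_{\F_j}\to0$ in probability as $J\to\infty$, uniformly in $n$.
The finite-dimensional distributions converge, and we conclude by
\cite[Theorems 1.5.4 and 1.5.6]{VW96}.
\end{proof}

Let $\mathcal P_j$ be an increasing sequence of finite partitions that generates
$\X$. For finite measures $\rho,\nu$, we consider the Hellinger affinities
$$
  h_j(\rho,\nu)=\sum_{B\in\mathcal P_j}\sqrt{\rho(B)\nu(B)}.
$$
They are increasing and subadditive in $\rho$. By Cauchy-Schwarz, they are
nonincreasing in $j$ and bounded by $\sqrt{\rho(X)\nu(X)}$. If $\rho\perp\nu$, then
$h_j(\rho,\nu)\to0$. Indeed, for any $\delta>0$ there is a union $U$ of cells of some
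$\mathcal P_j$ with $\rho(U)<\delta$ and $\nu(U^c)<\delta$, and we apply
Cauchy-Schwarz on $U$ and on $U^c$ separately.

\subsection{An example where $b\not\Rightarrow a$}
\label{sec:first}

Let $X=\{0,1\}^{\mathbb N}$ with the uniform measure $\lambda$. Let $\mathcal P_j$
be the partition according to the first $3^j$ coordinates. It has $N_j=2^{3^j}$
cells, and $N_{j+1}=N_j^3$. Let $\F_j$ consist of the functions $N_j^{-1/2}\one_S$,
where $S$ is formed by choosing one cell of $\mathcal P_{j+1}$ inside each cell of
$\mathcal P_j$. Thus $\kappa_j=N_j^{-1/2}$.

Below, $B$ denotes a cell of $\mathcal P_j$ and $I$ a cell of $\mathcal P_{j+1}$.
Let $Z$ be a random signed measure on the cells $I$. Then
$\|Z\|_{\F_j}\le N_j^{-1/2}\sum_B\max_{I\subset B}|Z(I)|$, so that for $p\ge1$
\begin{equation}
\label{eq:lp}
  \E\|Z\|_{\F_j}\le N_j^{-1/2}\sum_B\Big(\sum_{I\subset B}\E|Z(I)|^p\Big)^{1/p}.
\end{equation}
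Taking $p=2$, we find that
\begin{equation}
\label{eq:affinity}
  \E Z(I)^2\le\rho(I)\ \text{ for all }I\qquad\text{implies}\qquad
  \E\|Z\|_{\F_j}\le h_j(\rho,\lambda).
\end{equation}
In particular, \eqref{eq:affinity} and Lemma \ref{lem:blocks}(3) show that $\F$ is
$\mu$-Donsker whenever $\mu\perp\lambda$.

We claim that $\F$ is not $\lambda$-Donsker. Take a sample of size $n=N_j$ from
$\lambda$. The expected fraction of cells of $\mathcal P_j$ that contain an
observation exceeds $1/2$, so this fraction is at least $1/4$ with probability at
least $1/3$. Choose $S$ to contain an observation in each such cell. Then
$$
  \G_n(N_j^{-1/2}\one_S)=\mu_n(S)-\lambda(S)\ge\tfrac14-N_j^{-2},
$$
which is incompatible with Lemma \ref{lem:blocks}(2).

We now construct estimators that work under every law. They ignore isolated
observations at the fine scales. Let $\xi_I=n\mu_n(I)$. For $f=N_j^{-1/2}\one_S$ in
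$\F_j$, set
$$
  \theta_n(f)=
  \begin{cases}
  \mu_n(f)&\text{if }n>N_j^2,\\[2pt]
  N_j^{-1/2}\sum_{I\subseteq S}n^{-1}\xi_I\one_{\{\xi_I\ge2\}}&\text{if }n\le N_j^2.
  \end{cases}
$$
Fix a probability measure $\mu$ with Lebesgue decomposition
$\mu=\mu_{\rm ac}+\mu_{\rm s}$ relative to $\lambda$. By Lemma
\ref{lem:blocks}(3), it suffices to show that $Z_n=\sqrt n(\theta_n-\mu)$ satisfies
$\sup_n\E\|Z_n\|_{\F_j}\to0$.

Suppose first that $n>N_j^2$. Let $K\ge1$, and let $A$ be the set
$\{d\mu_{\rm ac}/d\lambda\le K\}$ with a $\lambda$-null set that carries
$\mu_{\rm s}$ removed. With $p_I=\mu(I\cap A)\le K/N_j^3$, we have
$$
  \sum_{I\subset B}\E\,\G_n(I\cap A)^4\le\sum_{I\subset B}(3p_I^2+p_I/n)
  \le4K^2N_j^{-3}.
$$
Use \eqref{eq:lp} with $p=4$ on $A$, and \eqref{eq:affinity} on $A^c$. This gives
$$
  \E\|Z_n\|_{\F_j}\le(4K^2/N_j)^{1/4}+h_j(\mu_{\rm s},\lambda)
  +\mu_{\rm ac}(A^c)^{1/2}.
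$$
The right side does not depend on $n$, and it vanishes as $j\to\infty$ and then
$K\to\infty$.

Suppose next that $n\le N_j^2$. Fix $I$, and put $p=\mu(I)$ and
$Y=n^{-1}\xi_I\one_{\{\xi_I\ge2\}}$. If $np\ge1$, then $|Y-\xi_I/n|\le1/n$ gives
$\E(Y-p)^2\le4p/n$. If $np<1$, then $Y^2\le2\xi_I(\xi_I-1)/n^2$ gives
$\E(Y-p)^2\le\E Y^2+p^2\le3p^2$. In either case,
$$
  n\,\E(Y-p)^2\le4p\min\{1,N_j^2p\}.
$$
Let $I_j(x)$ be the cell of $\mathcal P_{j+1}$ that contains $x$, and put
$g_j(x)=\min\{1,N_j^2\mu(I_j(x))\}$. Applying \eqref{eq:affinity} with
$\rho=4g_j\mu\le4\mu_{\rm s}+4g_j\mu_{\rm ac}$, we obtain
$$
  \E\|Z_n\|_{\F_j}\le2h_j(\mu_{\rm s},\lambda)+2\mu_{\rm ac}(g_j)^{1/2}.
$$
Under $\lambda$, the sequence $N_j^3\mu(I_j(x))$ is a nonnegative martingale, so it
has a finite limit a.e. Hence $g_j\to0$ $\lambda$-a.e., and the right side tends to
zero. Thus $\F$ has property $b$.

\subsection{An example where $c\not\Rightarrow b$}
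\label{sec:second}

Let $q_j$ be the $j$th prime and let $Y_j=\mathbb F_{q_j}^{D_j}$, with dimensions
$D_j$ to be chosen. Let $X=\prod_{j\ge1}Y_j$, and let $\mathcal P_j$ be the partition
according to the first $j$ coordinates. We identify a word in
$Y_1\times\cdots\times Y_j$ with the corresponding cell.

The \emph{tree of depth $0$} consists of the empty word. A \emph{tree of depth $j$}
is a set of words of the form
$$
  T=\bigcup_{s\in S}\{s\}\times H_s,
$$
where $S$ is a tree of depth $j-1$ and each $H_s$ is an affine hyperplane in $Y_j$.
We say that $T$ extends $S$. Every tree of depth $j$ has
$N_j=\prod_{i\le j}q_i^{D_i-1}$ words. Let $L_j$ be the number of trees of depth
$j$. Choose $D_j$ recursively to be a multiple of $4$ with
$D_j\ge2^j(1+\log L_{j-1})$, and define
$$
  \kappa_j=(N_{j-1}D_j)^{-1/2},\qquad
  \F_j=\{\kappa_j\one_T:T\text{ is a tree of depth }j\}.
$$
Then $\kappa_j^2(1+\log L_{j-1})\le2^{-j}$.

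An \emph{infinite tree} is a sequence $\T=(T_j)_{j\ge0}$ of trees, each extending the
previous one. The infinite trees form a compact space. Let $\mu_\T$ be the
probability measure on $X$ under which the first $j$ coordinates are uniform on
$T_j$ for every $j$.

\begin{lem}
\label{lem:trees}
For every finite measure $\rho$ and every infinite tree $\T$,
\begin{align}
\label{eq:general}
  w(\F_j,\rho)&\le C\sup_{\T'}h_{j-1}(\rho,\mu_{\T'})+C2^{-j/2}\sqrt{\rho(X)},\\
\label{eq:special}
  w(\F_j,\mu_\T)&\le D_j^{-1/2}+2\sqrt{(\log q_j)/q_j}.
\end{align}
\end{lem}

\begin{proof}
Write $D=D_j$, $q=q_j$ and $N=N_{j-1}$. The affine hyperplanes in $Y_j$ form a class
of Vapnik-Chervonenkis dimension at most $D$. By the entropy bound for such classes
and Dudley's inequality \cite[Theorem 2.6.4 and Corollary 2.2.8]{VW96}, we have
$\E\max_H|W_\rho(\{s\}\times H)|\le C\sqrt{D\rho(s)}$ for every word $s$ of length
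$j-1$. For a tree $S$ of depth $j-1$, let $\zeta_S$ be the maximum of
$\kappa_j|W_\rho(T)|$ over the trees $T$ that extend $S$. Then
$$
  \E\zeta_S\le C\sum_{s\in S}\sqrt{\rho(s)/N}
  \le C\sup_{\T'}h_{j-1}(\rho,\mu_{\T'}).
$$
By Gaussian concentration, $\zeta_S-\E\zeta_S$ is subgaussian with variance
parameter $\kappa_j^2\rho(X)$. Hence
$\E\max_S\zeta_S\le\max_S\E\zeta_S+\kappa_j\sqrt{2\rho(X)\log L_{j-1}}$, which proves
\eqref{eq:general}.

Now let $\rho=\mu_\T$. Only the words $s\in T_{j-1}$ carry mass. For such a word, the
set $\{s\}\times H$ has mass $1/N$ if $H$ is the hyperplane that $\T$ attaches to
$s$, and mass at most $1/(qN)$ for each of the other hyperplanes, of which there are
at most $q^{D+1}$. Thus
$$
  \E\max_H|W_\rho(\{s\}\times H)|\le N^{-1/2}\big(1+2\sqrt{D(\log q)/q}\big).
$$
Summing over $s\in T_{j-1}$ and multiplying by $\kappa_j$ gives \eqref{eq:special}.
\end{proof}

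We show that $\F$ is universally pregaussian. Fix a probability measure $\mu$. Among
the countable convex combinations $\nu$ of measures $\mu_\T$, choose one for which
the $\nu$-absolutely continuous part of $\mu$ has maximal mass. The maximum is
attained, as we can mix a maximizing sequence. By maximality, the $\nu$-singular part
$\rho_\infty$ of $\mu$ is singular with respect to every $\mu_\T$. The functions
$\T\mapsto h_j(\rho_\infty,\mu_\T)$ are continuous and decrease pointwise to zero. By
Dini's theorem they converge uniformly, so $w(\F_j,\rho_\infty)\to0$ by
\eqref{eq:general}.

For any $\delta>0$, we can find a constant $K$, finitely many infinite trees
$\T_1,\ldots,\T_k$, and a measure $\rho$ of mass at most $\delta$ such that
$$
  \mu\le K(\mu_{\T_1}+\cdots+\mu_{\T_k})+\rho_\infty+\rho.
$$
By \eqref{eq:width} and Lemma \ref{lem:trees}, we have
$\limsup_jw(\F_j,\mu)\le C\sqrt\delta$. Hence $w(\F_j,\mu)\to0$, and $\F$ is
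$\mu$-pregaussian by Lemma \ref{lem:blocks}(1).

It remains to show that no estimators satisfy the central limit theorem under all the
measures $\mu_\T$. Attach an independent, uniformly distributed hyperplane $H_s$ to
every finite word $s$, and let $\T$ be the random infinite tree that these
hyperplanes define. Given the hyperplanes, draw a sample of size $n=n_j=N_{j-1}D_j/4$
from $\mu_\T$.

Condition on $T_{j-1}$ and on the sample. Then the hyperplanes $H_s$,
$s\in T_{j-1}$, are independent, and $H_s$ is uniform among the hyperplanes that
contain the $j$th coordinates of the observations in the cell $s$. Indeed, all
hyperplanes in $Y_j$ have the same size, and given their first $j$ coordinates, the
remaining coordinates of the observations depend only on hyperplanes attached to
longer words.

At least three quarters of the cells $s\in T_{j-1}$ contain fewer than $D_j$
observations. For each of these cells, at least two hyperplanes are possible, as
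$D_j-1$ points lie in an affine subspace of codimension two. Let $\T'$ be a
conditionally independent copy of $\T$, given $T_{j-1}$ and the sample. The expected
fraction of words $s\in T_{j-1}$ to which $\T$ and $\T'$ attach different hyperplanes
is at least $3/8$. This fraction is therefore at least $1/4$ with probability at least
$1/6$. On that event,
$$
  \sqrt n\,\|\mu_\T-\mu_{\T'}\|_{\F_j}
  \ge\sqrt n\,\kappa_j\{1-\mu_{\T'}(T_j)\}
  \ge\frac12\cdot\frac14\Big(1-\frac1{q_j}\Big)\ge\frac1{16}.
$$
The trees $\T$ and $\T'$ have the same joint law with the sample. By the triangle
inequality, every estimator $\theta_n$ satisfies
$$
  \P\big[\sqrt{n_j}\,\|\theta_{n_j}-\mu_\T\|_{\F_j}\ge\tfrac1{32}\big]\ge\tfrac1{12}
  \qquad\text{for every }j.
$$
If the central limit theorem held under every $\mu_\T$, then the conditional
probability of this event given $\T$ would tend to zero by Lemma
\ref{lem:blocks}(2). By dominated convergence, this is a contradiction. The proof of
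Theorem \ref{thm:universal} is complete.

\begin{appendices}

\section{A deviation inequality for pairs of sets}
\label{app:pairs}

Let $\mathcal Q$ be a family of pairs of sets $(P,Q)$ with $P\subseteq Q$. We say that
$\mathcal Q$ \emph{shatters} a finite set $J$ if for every $J'\subseteq J$ there is
$(P,Q)\in\mathcal Q$ with $J'\subseteq P$ and $(J\setminus J')\cap Q=\varnothing$. The
\emph{dimension} of $\mathcal Q$ is the largest size of a shattered set. Such families
are the partial concept classes of \cite{AHHM21}. The first lemma is the halving
argument of that paper. We give the proof because we need the logarithm of $N/v$
rather than that of $N$.

\begin{lem}
\label{lem:halving}
Let $\mathcal Q$ be a family of pairs of subsets of $\{1,\ldots,N\}$ of dimension at
most $v$, where $1\le v\le N$. There is a family $\mathcal D$ of at most
$\exp\{2v\log^2(eN/v)\}$ sets such that every $(P,Q)\in\mathcal Q$ satisfies
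$P\subseteq D\subseteq Q$ for some $D\in\mathcal D$.
\end{lem}

\begin{proof}
For $\mathcal R\subseteq\mathcal Q$, let $\sh(\mathcal R)$ be the number of sets that
$\mathcal R$ shatters. Then $\sh(\mathcal Q)\le(eN/v)^v$, and $\sh(\mathcal R)\ge1$ if
$\mathcal R$ is nonempty. Say that $(P,Q)$ prescribes the value $1$ at $i$ if
$i\in P$, and the value $0$ if $i\notin Q$. Let $\mathcal R_i^y$ consist of the pairs
in $\mathcal R$ that prescribe $y$ at $i$. A set shattered by $\mathcal R_i^0$ or
$\mathcal R_i^1$ does not contain $i$. If both shatter it, then $\mathcal R$ also
shatters its union with $\{i\}$. Hence
$\sh(\mathcal R)\ge\sh(\mathcal R_i^0)+\sh(\mathcal R_i^1)$.

Given $(P,Q)$, start with $\mathcal R=\mathcal Q$ and scan $i=1,\ldots,N$. Guess the
value $y$ that maximizes $\sh(\mathcal R_i^y)$, taking $y=0$ in case of a tie. If
$(P,Q)$ prescribes $1-y$ at $i$, then mark $i$, assign to it the value $1-y$, and
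replace $\mathcal R$ by $\mathcal R_i^{1-y}$. Otherwise assign to $i$ the value $y$.
The set $D$ of indices assigned the value $1$ satisfies $P\subseteq D\subseteq Q$, and
it is determined by the set of marked indices.

Each mark at least halves $\sh(\mathcal R)$, and $\mathcal R$ always contains $(P,Q)$.
There are therefore at most $U=v\log_2(eN/v)$ marks. As $U\ge v$, the number of sets of
at most $U$ indices is at most $(eN/v)^U$.
\end{proof}

\begin{lem}
\label{lem:relative}
Let $\mathcal Q$ be a countable family of pairs of measurable sets of dimension at most
$v$, where $1\le v\le n$, and let $t>0$. With probability at least $1-2e^{-t}$,
$$
  n\mu_n(P)\le8n\mu(Q)+4v\log^2(2en/v)+2t\qquad\text{for all }(P,Q)\in\mathcal Q.
$$
\end{lem}

\begin{proof}
Put $L=4v\log^2(2en/v)+2t$, and let $p$ be the probability that some pair violates the
inequality. Let $X_1',\ldots,X_n'$ be an independent sample with empirical measure
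$\mu_n'$. For the first violating pair, Markov's inequality gives
$\mu_n'(Q)\le2\mu(Q)$ with conditional probability at least $1/2$. Therefore
$$
  p\le2\,\P\big[n\mu_n(P)-4n\mu_n'(Q)>L\text{ for some }(P,Q)\in\mathcal Q\big].
$$
The law of the double sample is unchanged if we swap $X_i$ and $X_i'$ independently for
each $i$ with probability $1/2$. Condition on the $2n$ observations before swapping,
and apply Lemma \ref{lem:halving} to the pairs induced on their $2n$ indices. On the
event above, some $D\in\mathcal D$ satisfies $\sum_{i\le n}\eta_i(D)>L$, where
$\eta_i(D)$ is the contribution of the $i$th couple: it counts $1$ for an index in $D$
that is placed in the first sample, and $-4$ for one placed in the second.

The variables $\eta_i(D)$ are independent. Each is either identically $0$, identically
$-3$, or uniform on $\{1,-4\}$. As $(e^{1/2}+e^{-2})/2<1$, we have
$\E e^{\eta_i(D)/2}\le1$. By Markov's inequality and a union bound,
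$p\le2e^{-L/2}\card\mathcal D\le2e^{-t}$.
\end{proof}

\end{appendices}

\end{document}
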